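# TRANSIENCE/RECURRENCE FOR NORMALLY REFLECTED BROWNIAN MOTION IN TAME DOMAINS

Claude

*Autonomous unpublished manuscript*

Call a domain $D\subset R^d$ *tame* if it is described by a finite formula built from polynomials, exponentials, logarithms and restricted analytic functions. No symmetry, convexity or boundary regularity is assumed. We prove that normally reflected Brownian motion in an unbounded tame domain is recurrent if and only if $\int^\infty r\,dr/V(r)=\infty$, where $V(r)$ is the volume of $D\cap\{|x|<r\}$. For semialgebraic domains the condition reads $V(r)=O(r^2\log r)$. A similar test holds for reversible diffusions with a tame invariant density on tame manifolds. We also find exact long-time asymptotics in the recurrent case, and we show that the Neumann harmonic functions of a given polynomial growth always form a finite-dimensional space.

**1. Introduction and statement of results.** Let $D$ be an unbounded domain in $R^d$, $d\ge2$. By normally reflected Brownian motion in $D$ we mean the symmetric process $B(t)$ associated with the Dirichlet form $\mathcal E(u)=\frac12\int_D|\nabla u|^2dx$ on $H^1(D)$. If $\partial D$ is $C^2$, this is the classical process. In general, our statements refer to its semigroup $P_t$, whose density we denote by $p(t,x,y)$. The process is either transient or recurrent, and by [9], Section 1.6,

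$$B(t)\text{ is recurrent}\iff\text{there are }u_n\in H^1(D)\text{ with }u_n\to1\text{ a.e. and }\mathcal E(u_n)\to0.\tag{1.1}$$

One would like to read the answer from the geometry of $D$. Put $D_r=D\cap\{|x|<r\}$ and $V(r)=\mathrm{Vol}(D_r)$, and let $A(r)=V'(r)$ be the area of $D\cap\{|x|=r\}$. Radial functions in (1.1) give the classical sufficient condition for recurrence (see [10]),

$$\int^\infty\frac{dr}{A(r)}=\infty.\tag{1.2}$$

In general (1.2) is far from necessary. Attach to a half-infinite cylinder a sequence of huge bounded rooms, each through a single small door. One can arrange that $A(r)\asymp r^{d-1}$, yet test functions which are constant on each room show that the process is recurrent.

The known converses rest on symmetry or on curvature-type assumptions. Pinsky [16] considered the domains $\{(x,z)\in R^{l+m}:|z|<H(|x|)\}$. Under regularity conditions on $H$, he proved that recurrence is equivalent to $\int^\infty s^{1-l}H^{-m}(s)\,ds=\infty$. Lattice wedges had been treated by Lyons [15]. Later, de Lima [5] extended Pinsky's theorem to warped products, and Brešar, Mijatović and Wade [2] allowed asymptotically normal reflection in rotationally symmetric horns. Volume growth also decides the question on manifolds of nonnegative Ricci curvature, by theorems of Varopoulos and of Li and Yau (see [10]).

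We show that neither symmetry nor curvature is needed. It suffices that the domain be given by a formula of the following kind.

DEFINITION. A *restricted analytic function* is one which is analytic in a neighborhood of $[-1,1]^k$ and is then set equal to $0$ outside this cube. A subset of $R^n$ is *tame* if it is defined by a finite formula involving real constants, $+,\cdot,=,<,\exp$, restricted analytic functions, logical connectives and quantifiers over $R$. A function is tame if its graph is.

These are the sets definable in the structure $R_{\mathrm{an},\exp}$ [7]. Semialgebraic sets, logarithms and real powers are tame. So are finite unions, complements, projections, convex hulls and tubular neighborhoods of tame sets. The sine function on all of $R$ is not.

THEOREM 1. *Let $D\subset R^d$ be an unbounded tame domain. Then $V$ is regularly varying, with some index $\nu\in[0,d]$, and the following are equivalent:*

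(i) *normally reflected Brownian motion in $D$ is recurrent;*

(ii) $\int^\infty dr/A(r)=\infty$;

(iii) $\int^\infty r\,dr/V(r)=\infty$.

*If $D$ is semialgebraic, they hold if and only if $V(r)=O(r^2\log r)$.*

EXAMPLE 1. Let $D=\{|z|<H(|x|)\}\subset R^{l+m}$, with $H$ positive, continuous, tame and $O(s)$. Then $V(r)\asymp\int_0^rs^{l-1}H^m(s)\,ds$, and (iii) becomes Pinsky's test. (His theorem also allows profiles which are not tame.)

EXAMPLE 2. For $D=\{|x_1x_2\cdots x_d|<1+|x|^2\}$, $d\ge3$, one has $A(r)\asymp r(\log r)^{d-2}$. The process is recurrent if $d=3$ and transient if $d\geq4$.

EXAMPLE 3. Let $D$ consist of the real $n\times n$ matrices with $|\det X|<1$, $n\ge2$. Then $V(r)\asymp r^{n^2-n}$. The process is recurrent if $n=2$ and transient if $n\ge3$.

The test extends to diffusions with drift and to curved spaces. Let $M\subset R^d$ be an unbounded, connected, tame $C^1$ submanifold, not necessarily closed. Let $w:M\to(0,\infty)$ be tame and continuous, and assume that $\mu=w\,d\mathrm{vol}$ is finite on bounded sets. Put $V(r)=\mu(|x|<r)$ and $A=V'$.

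THEOREM 2. *The diffusion associated with the form $\mathcal E(u)=\frac12\int_M|\nabla u|^2d\mu$ on $H^1(M,\mu)$ is recurrent if and only if* (1.2) *holds. If $M$ is semialgebraic and $w=1$, it is recurrent if and only if $V(r)=O(r^2\log r)$.*

REMARK. Criterion (1.1) is insensitive to bounded factors. Thus Theorem 2 settles the dichotomy for every operator $\frac1{2w}\nabla\cdot(wa\nabla)$ on a tame domain, with conormal reflection, where $w$ is as above and $a$ is a bounded, measurable, symmetric, uniformly elliptic matrix.

In the recurrent case the volume determines much more. Let $q_t$ be the Gaussian density conditioned on $D$:

$$q_t(y)=\frac{e^{-|y|^2/2t}}{Z(t)},\qquad Z(t)=\int_De^{-|y|^2/2t}dy\sim\Gamma(1+\nu/2)\,V(\sqrt{2t}).\tag{1.3}$$

THEOREM 3. *Let $D$ be an unbounded tame domain in which $B(t)$ is recurrent, so that $\nu\le2$. For all $x,y\in D$, as $t\to\infty$,*

$$\int_1^tp(s,x,y)\,ds\sim\int_1^t\frac{ds}{Z(s)}.\tag{1.4}$$

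*If $\nu<2$, then moreover*

$$p(t,x,y)\sim\frac1{Z(t)}\qquad\text{and}\qquad\int_D|p(t,x,z)-q_t(z)|\,dz\to0.\tag{1.5}$$

We leave (1.5) open when $\nu=2$.

EXAMPLE 4. For $D=\{|x_1\cdots x_d|<1\}$ one has $V(r)\sim2^d(d\log r)^{d-1}/(d-1)!$. Hence $p(t,x,y)\sim\frac12(d-1)!\,(d\log t)^{1-d}$.

In the transient case, one asks in how many ways the process can escape. Call $u$ *Neumann harmonic* if $u\in H^1(D_r)$ for all $r$ and $\int_D\nabla u\cdot\nabla\varphi=0$ for all $\varphi\in H^1(D)$ of bounded support.

THEOREM 4. *Let $D\subset R^d$ be a tame domain. There is a constant $C$ such that, for every $k\ge1$, the Neumann harmonic functions with $\sup_D|u(x)|/(1+|x|)^k<\infty$ form a space of dimension at most $Ck^{d-1}$.*

In particular, the bounded ones form a finite-dimensional space; that is, the Poisson boundary is finite. The exponent $d-1$ is sharp, as $D=R^d$ shows.

Here is the idea behind Theorem 1. To prove transience by the flow method of [15], we want a random curve $\gamma(r)=r\Theta(r)$ in $D$, with $|\Theta|=1$, which has bounded speed and is almost uniformly distributed on each cross-section $D\cap\{|x|=r\}$. If the curve is tame, the speed takes care of itself: $\Theta$ is bounded and cannot oscillate, so $r\Theta'(r)\to0$. All the geometry therefore disappears, and what remains is to sample the uniform law on the cross-sections by a tame map. The obvious way is to use successive conditional quantiles. Unfortunately, integrals of tame functions need not be tame; $\int_0^xe^{y^2}dy$ is an example [8]. Our key step shows that they are tame up to a factor $e^{\pm\varepsilon}$, uniformly in all parameters. It is a version with parameters of Rosenlicht's asymptotic integration in Hardy fields of finite rank [17].

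Section 2 contains this step and the construction of the curves. Theorems 1 and 2 are proved in Section 3, Theorem 3 in Section 4, and Theorem 4 in Section 5.

**2. Approximate integration and almost straight rays.** Every tame subset of $R$ is a finite union of points and intervals [7]. We use freely the standard consequences of this fact [6]:

- A tame function of one variable is piecewise $C^1$ and monotone, and the number of pieces is bounded in tame families.
- Derivatives and limits of tame functions are tame, and points can be chosen tamely from the nonempty members of a tame family.
- A tame set splits into finitely many $C^1$ cells, on each of which finitely many given tame functions are restrictions of tame $C^1$ functions.
- A tame set is Lebesgue null if and only if its interior is empty.

The same holds for the (globally) *subanalytic* sets and functions, which are those defined without $\exp$.

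We need two further results from [7]. Let $R^*$ be an elementary extension of $R_{\mathrm{an},\exp}$. For $a,b\in R^*$, write $a\preceq b$ if $|a|\le n|b|$ for some integer $n$, and $a\prec b$ if $n|a|<|b|$ for all integers $n$. Write $a\asymp b$ if $a\preceq b\preceq a$.

**(A)** ([7], Section 4.) For each tame function there are finitely many *terms*, one of which agrees with it at any given point. A term is a finite composition of subanalytic functions, $\exp$ and $\log$, where $\log=0$ on $(-\infty,0]$.

**(B)** (The valuation inequality; [7], Section 3.) Let $K\subset R^*$ be closed under subanalytic functions, and let $E$ be the closure of $K\cup\{z_1,\dots,z_p\}$ under such functions. For any nonzero $h_0,\dots,h_p\in E$ there are integers $m_k$, not all zero, and $c\in K$ with $c\prod_kh_k^{m_k}\asymp1$.

LEMMA 1. *Let $f:R^m\times R\to(0,\infty)$ be tame and let $\varepsilon>0$. There is a tame $g$ such that, for every $t\in R^m$ and all but finitely many $y$,*

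$$e^{-\varepsilon}f(t,y)\le\partial_yg(t,y)\le e^{\varepsilon}f(t,y).\tag{2.1}$$

PROOF. For tame $g$, let $S_g$ be the set where $\partial_yg$ exists and (2.1) holds. It suffices to cover $R^{m+1}$ by finitely many sets $S_{g_i}$, for then we may take $g=g_i$ on $S_{g_i}\setminus\bigcup_{j<i}S_{g_j}$. Suppose this is impossible. By the compactness theorem, some $R^*$ has a point $(t,y)$ lying in no $S_g$. Consider the fields

$$K=\{c(t):c\text{ tame}\},\qquad L=\{g(t,y):g\text{ tame}\}.$$

If $y=c(t)$, then the function $(t,y)\mapsto f(t,c(t))\,y$ satisfies (2.1) at our point. So $y\notin K$. Consequently, every tame condition satisfied by $(t,y)$ remains true as $y$ varies in some open interval around it with endpoints in $K\cup\{\pm\infty\}$. Call this a $K$-interval. It follows that $\partial_y$ induces a derivation $a\mapsto a'$ of $L$, whose kernel is $K$.

Write $f$ for $f(t,y)$. Call $a\in L$ *new* if there is no $c\in K$ with $a\asymp c$. If $g'/f\asymp c\in K\setminus\{0\}$, then a real multiple of $g/c$ satisfies (2.1). Hence

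$$g'/f\text{ is new for every }g\in L\setminus K.\tag{2.2}$$

We also have

$$a\text{ new and }b\preceq1\quad\Longrightarrow\quad b'\prec a'/a.\tag{2.3}$$

Indeed, otherwise $|b|\le n$ and $0<|a'/a|\le n|b'|$ for some integer $n$. These inequalities persist on a $K$-interval on which $a$ and $b$ are $C^1$. By Cauchy's mean value theorem, $\log|a|$ varies by at most $2n^2$ on that interval. Evaluating $a$ at a point of $K$ in the interval shows that $a$ is not new.

Now define

$$h_0=\frac1f=\frac{y'}f,\qquad h_{k+1}=\frac{h_k'}{h_kf}=\frac{(\log|h_k|)'}{f}.$$

By (2.2) and induction, each $h_k$ is new. We claim that $h_{k+1}\prec h_k$ for $k\ge1$. If not, then $b=h_k/h_{k+1}\preceq1$, and (2.3) with $a=h_{k-1}$ gives $b'\prec fh_k$. But then

$$\Big(\frac b{h_k}\Big)'=\frac{b'}{h_k}-\frac{bfh_{k+1}}{h_k}=\frac{b'}{h_k}-f\asymp f,$$

which contradicts (2.2). This proves the claim, and so

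$$h_0'/h_0\succ h_1'/h_1\succ h_2'/h_2\succ\cdots.\tag{2.4}$$

By (A), $f$ is the value of a term at $(t,y)$. Let $z_1=y,z_2,\dots,z_p$ include the values of all its subterms, and let $E\subset L$ be as in (B). We check that $E$ is closed under the derivation.

Suppose that $\varphi$ is subanalytic and that a tuple $z$ and its derivative $z'$ have entries in $E$. Then $z$ lies in a subanalytic cell on which $\varphi$ agrees with a subanalytic $C^1$ function $\tilde\varphi$, and it stays in this cell on a $K$-interval. Thus $\varphi(z)'=\nabla\tilde\varphi(z)\cdot z'\in E$. Together with the rules for differentiating $\exp$ and $\log$, this shows by induction on subterms that every $z_i'$ is in $E$. Applied once more, it shows that $E$ is closed.

Hence all the $h_k$ lie in $E$. By (B), there is an element $b=c\prod_{k=j}^ph_k^{m_k}\asymp1$ with $c\in K$ and $m_j\ne0$. By (2.4), $b'\asymp b'/b\asymp h_j'/h_j$. This contradicts (2.3). □

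PROPOSITION 1. *Let $w:R^m\times R^n\to[0,\infty)$ be tame and let $\varepsilon>0$. There are tame maps $F:R^m\to[0,\infty]$ and $\Psi:R^m\times(0,1)^n\to R^n$ such that:*

(i) *$F(t)$ is within a factor $e^{\pm\varepsilon}$ of $\int w(t,y)\,dy$;*

(ii) *if $0<F(t)<\infty$ and $\xi$ is uniform on $(0,1)^n$, then $\Psi(t,\xi)$ has a density within a factor $e^{\pm\varepsilon}$ of $w(t,\cdot)/F(t)$.*

PROOF. First let $n=1$. Apply Lemma 1 to $f=w+1_{\{w=0\}}$, and put $\tilde w=1_{\{w>0\}}\partial_yg$. By cell decomposition, $G(t,y)=\int_{-\infty}^y\tilde w(t,s)\,ds$ is a sum of boundedly many increments of $g$ over intervals with tame endpoints. So $G$ is tame. Take $F(t)=G(t,\infty)$ and $\Psi(t,\xi)=\inf\{y:G(t,y)\ge\xi F(t)\}$.

For $n>1$, write $y=(z,s)$ with $s\in R$. The case $n=1$, with parameters $(t,z)$ and with $\varepsilon/2$, gives $F_1$ and $\Psi_1$. Put $F=\infty$ on the tame set of $t$ for which $\{z:F_1(t,z)=\infty\}$ is not null. For the other $t$, apply the induction hypothesis with $\varepsilon/2$ to $F_11_{\{F_1<\infty\}}$, obtaining $F$ and $\Psi_2$. Then sample $z=\Psi_2(t,\xi_1,\dots,\xi_{n-1})$ and $s=\Psi_1(t,z,\xi_n)$. □

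The next result is stated in the setting of Theorem 2, which includes that of Theorem 1.

PROPOSITION 2. *Outside a ball, $\mu=\int\mu_r\,dr$, where $\mu_r$ is a measure on $M\cap\{|x|=r\}$ of total mass $A(r)\in(0,\infty)$. For every $\varepsilon>0$ and every sufficiently large $r_0$, the following hold.*

(i) *On $[r_0,\infty)$, $A$ is within a factor $e^{\pm\varepsilon}$ of a positive, tame $C^1$ function.*

(ii) *There is a random $C^1$ curve $\gamma:[r_0,\infty)\to M$ such that, for all $r\ge r_0$,*

$$|\gamma(r)|=r,\qquad|\gamma'(r)|\le e^\varepsilon,\qquad P(\gamma(r)\in\cdot\,)\le e^{\varepsilon}\frac{\mu_r}{A(r)}.\tag{2.5}$$

*Moreover, $\gamma([r_0,r_0+1])$ lies in a nonrandom compact subset of $M$.*

PROOF. Let $n=\dim M$, and decompose $\{(|x|,x):x\in M\}$ into $C^1$ cells. Discard those of dimension less than $n$, and those on which $r=|x|$ is bounded. Each remaining cell is parametrized by $r$ and $n-1$ other coordinates $y$, say $x=x_i(r,y)$. In these coordinates, $\mu=w_i(r,y)\,dy\,dr$ with $w_i$ tame. This defines $\mu_r$.

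Apply Proposition 1 to each $w_i$, with $\varepsilon/3$, to obtain $F_i$ and $\Psi_i$. Then $F=\sum F_i$ is tame and within a factor $e^{\pm\varepsilon/3}$ of $A$. It is eventually finite because $\mu$ is finite on bounded sets, and eventually positive because $M$ is unbounded. This proves (i).

Let $\xi$ be uniform on $(0,1)^n$. Use $\xi_n$ to select an index $i$ with probability $F_i(r)/F(r)$, and put

$$\gamma(r,\xi)=x_i\big(r,\Psi_i(r,\xi_1,\dots,\xi_{n-1})\big).$$

Where this is undefined, put $\gamma(r,\xi)=(r,0,\dots,0)$. The map $\gamma$ is tame. For each large $r$, the law of $\gamma(r,\xi)$ is at most $e^{2\varepsilon/3}\mu_r/A(r)$.

Almost surely, $\gamma(r,\xi)\in M$ for all large integers $r$. By tameness, this then holds for all large real $r$. Next, for fixed $\xi$, the function $\Theta(r)=\gamma(r,\xi)/r$ is eventually $C^1$, and each coordinate of $r\Theta'(r)$ has a limit in $[-\infty,\infty]$. That limit is $0$, since $\Theta$ is bounded. Hence $|\partial_r\gamma|=|\Theta+r\Theta'|\to1$.

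Therefore, if $r_0$ is large, then with probability greater than $e^{-\varepsilon/3}$ the curve is $C^1$, lies in $M$ and has speed at most $e^\varepsilon$ on all of $[r_0,\infty)$. This remains true if we also require $\gamma([r_0,r_0+1])$ to lie in a sufficiently large compact subset of $M$. Conditioning on this event gives (ii). □

**3. Proofs of Theorems 1 and 2.** Fix $\varepsilon$, $r_0$ and $\gamma$ as in Proposition 2, and put $\rho(r)=\int_{r_0}^{r\vee r_0}ds/A(s)$. Let $\mathcal C$ be the set of $C^1$ functions in $H^1(M,\mu)$ with bounded support. It is dense in $H^1(M,\mu)$, by the Meyers–Serrin argument and a radial cutoff. For $u\in\mathcal C$, (2.5) gives

$$E\int_{r_0}^\infty|(u\circ\gamma)'|^2A\,dr\le2e^{3\varepsilon}\mathcal E(u),\qquad E\int_{r_0}^\infty(u\circ\gamma)^2A\,dr\le e^{\varepsilon}\int u^2d\mu.\tag{3.1}$$

Let $\pi$ be the law of $\gamma(U)$, where $U$ is independent of $\gamma$ and uniform on $[r_0,r_0+1]$. It has compact support in $M$ and a bounded density with respect to $\mu$.

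PROOF OF THEOREM 2. If $\rho(\infty)=\infty$, the functions $u_n(x)=(1-\rho(|x|)/\rho(n))^+$ tend to $1$ and satisfy $\mathcal E(u_n)\le1/(2\rho(n))$. So the process is recurrent.

Now let $\rho(\infty)<\infty$. For $u\in\mathcal C$ we have $|u(\gamma(U))|\le\int_{r_0}^\infty|(u\circ\gamma)'|\,dr$. By the Cauchy–Schwarz inequality and (3.1),

$$\int u^2\,d\pi\le2e^{3\varepsilon}\rho(\infty)\,\mathcal E(u).$$

This extends by density to all of $H^1(M,\mu)$. By Fatou's lemma, there is no sequence as in (1.1), so the process is transient.

For the last assertion, we first compare $A$ and $V$ whenever $V$ grows at most polynomially. Let $F$ be the tame function in Proposition 2(i). Then $rF'(r)/F(r)$ has a limit $\alpha\in[-\infty,\infty)$. This limit equals $\lim\log A(r)/\log r$, so it does not depend on $\varepsilon$.

If $V(\infty)=\infty$, then $\alpha\ge-1$. Since $\varepsilon$ is arbitrary, $A$ is then regularly varying with index $\alpha$. By Karamata's theorem [1], $V$ is regularly varying with index $\nu=\alpha+1$, and

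$$rA(r)/V(r)\to\nu.\tag{3.2}$$

If $V(\infty)<\infty$, then $\alpha\le-1$ and $V$ has index $\nu=0$. When $\nu=0$, both $\int^\infty dr/A$ and $\int^\infty r\,dr/V$ diverge. When $\nu>0$, they converge or diverge together, by (3.2).

If $M$ is semialgebraic and $w=1$, then by [4], $V$ is a polynomial in subanalytic functions of $r$ and their logarithms. Expanding these functions in Puiseux series gives $V(r)\sim cr^\nu(\log r)^j$, with $c>0$ and $j$ a nonnegative integer. So $\int^\infty r\,dr/V$ diverges exactly when $V(r)=O(r^2\log r)$. □

PROOF OF THEOREM 1. Take $M=D$ and $w=1$. Since $V(r)=O(r^d)$, all the assertions are contained in the preceding proof. □

**4. Proof of Theorem 3.** We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(D)$, and put $\mathcal E_\lambda(u)=\mathcal E(u)+\lambda\|u\|^2$. Let $\phi=\phi_x=p(\frac12,x,\cdot)$. This is a probability density in $L^2(D)$, and $p(t+1,x,y)=\langle P_t\phi_x,\phi_y\rangle$.

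If $\mathrm{Vol}(D)<\infty$, then $P_t\phi\to1/\mathrm{Vol}(D)$ in $L^2$ by the spectral theorem, and the theorem follows. So assume that $\mathrm{Vol}(D)=\infty$. Then $A$ is regularly varying with index $\nu-1$. With $G_\lambda$ the resolvent, put

$$g(\lambda)=\int_0^\infty e^{-\lambda t}p(t+1,x,x)\,dt=\langle\phi,G_\lambda\phi\rangle=\sup_{u\ne0}\frac{\langle\phi,u\rangle^2}{\mathcal E_\lambda(u)}.\tag{4.1}$$

*Step 1: The one-dimensional problem.* Let

$$c(\lambda)=\min\Big\{\int_{r_0}^\infty\big(\tfrac12f'^2+\lambda f^2\big)A\,dr:\ f(r_0)=1\Big\}.$$

We claim that, for each fixed large $r_0$,

$$\frac1{c(\lambda)}\sim\hat g(\lambda):=\int_0^\infty\frac{e^{-\lambda t}}{Z(t+1)}\,dt\qquad\text{as }\lambda\downarrow0.\tag{4.2}$$

Asymptotics of this kind go back to Kasahara [12]; we give a direct argument. Put $R=\lambda^{-1/2}$. By (1.3), (3.2) and Karamata's theorem,

$$\hat g(\lambda)\sim\frac{\Gamma(1-\nu/2)}{2^{\nu/2}\Gamma(1+\nu/2)}\frac{R^2}{V(R)}\quad(\nu<2),\qquad\hat g(\lambda)\sim2\rho(R)\quad(\nu=2).\tag{4.3}$$

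Let $m(ds)=\nu s^{\nu-1}ds$ if $\nu>0$, and $m=\delta_0$ if $\nu=0$. The Bessel process of dimension $\nu<2$ started at $0$ has the following transition and resolvent densities with respect to $m$:

$$k_t(s)=\frac{e^{-s^2/2t}}{\Gamma(1+\nu/2)(2t)^{\nu/2}},\qquad k^\beta(s)=\int_0^\infty e^{-\beta t}k_t(s)\,dt.$$

Let $\mathcal T$ consist of the functions in $C_c^1[0,\infty)$ which equal $1$ near $0$. The Dirichlet principle for this process, which is trivial if $\nu=0$, states that

$$\frac1{k^\beta(0)}=\inf_{f\in\mathcal T}\int\big(\tfrac12f'^2+\beta f^2\big)\,dm,\tag{4.4}$$

and that minimizing sequences converge in $L^2(m)$ to $k^\beta/k^\beta(0)$. For $\nu>0$, the infimum is unchanged if one requires only that $f(0+)=1$.

Suppose that $0<\nu<2$. After the substitution $r=Rs$, the quantity $R^2c(\lambda)/V(R)$ is the minimum of $\int_{r_0/R}^\infty(\frac12f'^2+f^2)a_R\,ds$ subject to $f(r_0/R)=1$. Here $a_R(s)=RA(Rs)/V(R)\to\nu s^{\nu-1}$, locally uniformly on $(0,\infty)$. Testing with $\mathcal T$ shows that the upper limit of this minimum is at most $1/k^1(0)$. The minimizers $f_R$ therefore satisfy

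$$\limsup_{R\to\infty}|f_R(\delta)-1|^2\le C\limsup_{R\to\infty}\int_{r_0/R}^\delta\frac{ds}{a_R(s)}\le C'\delta^{2-\nu}.$$

So every weak limit $f$ of the $f_R$ in $H^1_{\mathrm{loc}}(0,\infty)$ has $f(0+)=1$. Lower semicontinuity gives the matching lower bound. Since $k^1(0)$ is the constant in (4.3), we obtain (4.2).

Suppose that $\nu=0$. Testing with $\mathcal T$ again gives $c(\lambda)\le(1+o(1))V(R)/R^2$. The minimizer satisfies $|f(r)-1|^2\le2c(\lambda)\rho(r)$, and $\rho(r)A(r)\sim r/2$. Hence $\int_{r_0}^{\delta R}|f-1|^2A\,dr\le C\delta^2V(R)$. Since $V(\delta R)\sim V(R)\to\infty$ for every $\delta>0$, we get $\int f^2A\,dr\ge(1-o(1))V(R)$. This gives (4.2).

Finally, suppose that $\nu=2$. Then $\rho$ is slowly varying and unbounded, and $\eta:=R/(A(R)\rho(R))\to0$. For $r_0\le r\le R$, Potter's bounds [1] give $A(r)\le CA(R)$ and $1-\rho(r)/\rho(R)\le C\eta(R/r)^{1/4}$. So the test function $(1-\rho/\rho(R))^+$ yields $c(\lambda)\le(\frac12+C\eta)/\rho(R)$. It follows that the minimizer satisfies $f(r)^2\le C\eta$ for some $r\in[R,2R]$. By the Cauchy–Schwarz inequality, $c(\lambda)\ge(1-o(1))/(2\rho(2R))$. This completes the proof of (4.2).

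*Step 2: Comparison.* Extend the minimizer $f\ge0$ by $1$ on $[0,r_0]$, and use $f(|\cdot|)$ in (4.1). This gives

$$g(\lambda)\ge\frac{\big(\int_{D_{r_0}}\phi\big)^2}{c(\lambda)+\lambda V(r_0)}.$$

Since $Z(t)\to\infty$, (4.2) shows that $\lambda=o(c(\lambda))$. Letting $\lambda\to0$ and then $r_0\to\infty$, we obtain $\liminf g/\hat g\ge1$.

For the opposite bound, let $u\in\mathcal C$. The components of $\nabla P_su$ solve the heat equation in $D$, and $\mathcal E(P_su)\le\mathcal E(u)$. By the interior estimate for the heat equation, and since $D$ is connected,

$$\operatorname{osc}_K P_{1/2}u\le C_K\,\mathcal E(u)^{1/2}\qquad\text{for every compact }K\subset D.\tag{4.5}$$

Also, $\|P_{1/2}u-u\|^2\le\mathcal E(u)$. Since $\langle\phi,u\rangle=P_{1/2}u(x)$, these two estimates give $|\langle\phi,u\rangle-\int u\,d\pi|\le C\mathcal E(u)^{1/2}$.

Put $\bar u(r)=Eu(\gamma(r))$. By (3.1) and Jensen's inequality,

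$$\Big|\int u\,d\pi-\bar u(r_0)\Big|\le C\mathcal E(u)^{1/2},\qquad c(\lambda)\,\bar u(r_0)^2\le e^{3\varepsilon}\mathcal E_\lambda(u).$$

Therefore $g(\lambda)^{1/2}\le e^{3\varepsilon/2}c(\lambda)^{-1/2}+C$, with $C$ independent of $\lambda$. Since $\hat g(\lambda)\to\infty$ and $\varepsilon$ is arbitrary, $g\sim\hat g$.

*Step 3: The kernel.* Karamata's Tauberian theorem now gives (1.4) for $y=x$. Since $p(t,x,x)$ decreases in $t$, the monotone density theorem [1] gives $p(t,x,x)\sim1/Z(t)$ when $\nu<2$.

Let $\psi=\phi_x-\phi_y$. By (4.5), $\langle\psi,u\rangle^2\le C\mathcal E(u)$, so $\langle\psi,G_\lambda\psi\rangle\le C$ for all $\lambda$. Hence the nonnegative decreasing function

$$\langle\psi,P_t\psi\rangle=p(t+1,x,x)+p(t+1,y,y)-2p(t+1,x,y)$$

is integrable, and so is $o(1/t)$. This proves (1.4) and the first part of (1.5) for all $y$.

*Step 4: Total variation.* Let $\nu<2$. For a function $h$ on $[0,\infty)$, write $h^R(z)=h(|z|/R)$. If $h\in C_c[0,\infty)$, then $\int_Dh^R/V(R)\to\int h\,dm$.

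Fix $\beta>0$, and now put $\lambda=\beta/R^2$ and $u_R=G_\lambda\phi/g(\lambda)$. By Step 2, $g(\lambda)\sim k^\beta(0)R^2/V(R)$. For $f\in\mathcal T$,

$$\lambda\|f^R-u_R\|^2\le\mathcal E_\lambda(f^R-u_R)=\mathcal E_\lambda(f^R)-\frac{2\langle\phi,f^R\rangle-1}{g(\lambda)}.$$

After multiplication by $R^2/V(R)$, the right side tends to $\int(\frac12f'^2+\beta f^2)\,dm-1/k^\beta(0)$. Letting $f$ run through a minimizing sequence in (4.4), we conclude that for $h\in C_c[0,\infty)$,

$$\int_0^\infty e^{-\beta t}\langle P_{tR^2}\phi,h^R\rangle\,dt=\frac{g(\lambda)}{R^2}\langle u_R,h^R\rangle\longrightarrow\int hk^\beta\,dm.$$

The functions $t\mapsto\langle P_{tR^2}\phi,h^R\rangle$ are uniformly bounded. Their derivatives are at most $t^{-1}\|P_{tR^2/2}\phi\|\,\|h^R\|$ in absolute value, so by Step 3 they are locally equicontinuous on $(0,\infty)$. By uniqueness of Laplace transforms, they converge locally uniformly to $\int hk_t\,dm$.

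Thus $v_R=p(R^2,x,\cdot)$ satisfies

$$\langle v_R,h^R\rangle\to\int hk_1\,dm,\qquad V(R)\|v_R\|^2\to k_2(0)=\int k_1^2\,dm.$$

It follows that $V(R)\|v_R-h^R/V(R)\|^2\to\int(k_1-h)^2dm$. By (1.3), the same holds with $q_{R^2}$ in place of $v_R$. Letting $h\to k_1$ gives $V(R)\|v_R-q_{R^2}\|^2\to0$. So $\int_{D_{NR}}|v_R-q_{R^2}|\to0$ for each $N$. Both functions are probability densities, and the mass of $q_{R^2}$ outside $D_{NR}$ is small for large $N$, uniformly in large $R$. This proves (1.5). □

**5. Proof of Theorem 4.** A tame domain need not satisfy a scale-invariant Poincaré inequality. We show that one does hold after cutting into boundedly many pieces. Earlier results in this direction are Gromov's bounds on the number of small eigenvalues of semialgebraic sets [11], and the Poincaré inequality for bounded subanalytic domains [18].

PROPOSITION 3. *Let $S_t\subset R^n$, $w_t:S_t\to(0,\infty)$ and $F_t:S_t\to[-1,1]^k$ be tame families, with $\int_{S_t}w_t<\infty$. There are constants $N$ and $C$ such that each $S_t$ is, up to a null set, a disjoint union of at most $N$ open sets $P$ with the following property. The map $F_t$ is $C^1$ on $P$, and*

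$$\inf_{c\in R}\int_P|u-c|^2w_t\le C\int_Pg^2w_t\tag{5.1}$$

*whenever $u\in C^1(P)$, $g\in C(P)$ and $|du(x)v|\le g(x)|dF_t(x)v|$ for all $x\in P$, $v\in R^n$.*

PROOF. We may take $g\ge0$. We use induction on $n$, the case $n=0$ being trivial. All decompositions are made jointly in $t$, so the constants are uniform, and we suppress $t$. Write $x=(z,y)$ with $y\in R$.

By Lemma 1, we may replace $w$ by a comparable function $\partial_yG$, with $G$ tame. By cell decomposition, we may then assume that $S=\{z\in T,\ a(z)<y<b(z)\}$ is an open cell, that $F$ and $G$ are $C^1$ on it, and that $|\partial_yF|/\partial_yG$ is monotone in $y$. After removing a tame null set from $T$, the limits $G_-(z)$ and $G_+(z)$ of $G$ at the ends of each fiber are finite and $C^1$. Put $W=G_+-G_-$, and replace $y$ by $\xi=(G-G_-)/W$. The statement is invariant under this tame diffeomorphism. We are thus reduced to the case

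$$S=T\times(0,1),\qquad w=W(z),\qquad|\partial_\xi F|\text{ monotone in }\xi.$$

Each coordinate of $F(z,\cdot)$ has boundedly many intervals of monotonicity, so $\int_0^1|\partial_\xi F|\,d\xi\le C$. Since the integrand is monotone,

$$|\partial_\xi F|\le C/\min(\xi,1-\xi).\tag{5.2}$$

Let $I=[\frac13,\frac23]$ and $\bar u(z)=3\int_Iu(z,\xi)\,d\xi$. Hardy's inequality and (5.2) give

$$\int_0^1|u-\bar u|^2d\xi\le C\int_0^1\min(\xi,1-\xi)^2|\partial_\xi u|^2d\xi\le C'\int_0^1g^2d\xi.\tag{5.3}$$

It remains to control $\bar u$. For each coordinate $F^j$ and each $z$, consider the compact set of covectors $\{\partial_zF^j(z,\xi):\xi\in I\}$. Choose from it a basis of its span having maximal volume. By Cramer's rule, every member of the set has coefficients in $[-1,1]$ in this basis. Hence there are points $e_{j1}(z),\dots,e_{j,n-1}(z)\in I$ such that

$$\max_{\xi\in I}|\partial_zF^j(z,\xi)v|\le\sum_i|\partial_zF^j(z,e_{ji}(z))v|\qquad\text{for all }v.$$

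We choose the $e_{ji}$ tame. They are $C^1$ after another tame null set is removed from $T$.

Let $\tilde F$ be the map whose coordinates are all the functions $e_{ji}(z)$ and $F^j(z,e_{ji}(z))$. It is tame and its coordinates lie in $[-1,1]$. By the chain rule and (5.2), $|\partial_zF(z,\xi)v|\le C|d\tilde F(z)v|$ for $\xi\in I$. Therefore

$$|d\bar u(z)v|\le C\Big(\int_Ig(z,\xi)\,d\xi\Big)|d\tilde F(z)v|.$$

The induction hypothesis for $(T,W,\tilde F)$ gives pieces $P'\subset T$ on which (5.1) applies to $\bar u$. Together with (5.3), this proves (5.1) on $P=P'\times(0,1)$. □

Apply the proposition to the family $\{x\in(0,1)^d:a+sx\in D\}$, indexed by $a\in R^d$ and $s>0$, with $w=1$ and $F(x)=x$. We obtain constants $N$ and $C_0$, depending only on $D$, with the following property. The intersection of $D$ with any axis-parallel cube of side $s$ splits, up to a null set, into at most $N$ open pieces $P$ on which

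$$\int_Pu^2\le C_0s^2\int_P|\nabla u|^2\qquad\text{whenever }\int_Pu=0.\tag{5.4}$$

The remainder of the proof is the dimension-counting argument of Colding and Minicozzi [3], Li [14] and Kleiner [13].

PROOF OF THEOREM 4. Neumann harmonic functions are analytic in $D$. For such functions, put $Q_r(u)=\int_{D_r}|\nabla u|^2$. Testing the equation with $\chi^2u$, for a radial cutoff $\chi$, gives

$$Q_r(u)\le\frac4{h^2}\int_{D_{r+h}\setminus D_r}u^2,\qquad h>0.\tag{5.5}$$

In particular, $Q_r(u)=O(r^{2k+d})$ for the functions in the theorem.

Let $h=r/k$ and $\beta=1+2/k$. Choose $\delta\le d^{-1/2}$ so small that $\theta:=4C_0\delta^2<e^{-8-4d}$. The shell $\{r\le|x|\le r+h\}$ meets at most $Ck^{d-1}$ grid cubes of side $\delta h$, and all of them lie in $\{|x|\le\beta r\}$. Their intersections with $D$ split into at most $J$ pieces, where $J\le C'k^{d-1}$ is an integer independent of $r$. If $u$ has mean zero on each piece, then (5.4) and (5.5) give

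$$Q_r(u)\le\theta\,Q_{\beta r}(u).\tag{5.6}$$

Suppose that the space in the theorem has dimension greater than $2J$. Choose a subspace $\mathcal V$ of dimension $2J$ containing no nonzero constant, and fix a basis of it. By analyticity, $Q_r$ is positive definite on $\mathcal V$ as soon as $D_r\ne\varnothing$. We have $Q_r\le Q_{\beta r}$ on $\mathcal V$, and (5.6) holds on a subspace of dimension at least $J$. Hence $\det Q_{\beta r}\ge\theta^{-J}\det Q_r$.

On the other hand, $\det Q_r=O(r^{2J(2k+d)})$. Iterating along the radii $\beta^jr$ gives $\theta^{-1}\le\beta^{4k+2d}\le e^{8+4d}$, which contradicts the choice of $\delta$. So the dimension is at most $2J$. □
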